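\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\capK}{{\rm Cap}}
\newcommand{\ddc}{dd^c}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Capacity decay and the sharp monotonicity of non-pluripolar masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32U05, 32Q15}
\keywords{Non-pluripolar product, singularity type, capacity, complex Hessian operator}

\begin{abstract}
For two quasi-plurisubharmonic functions $\varphi,\psi$ on a compact K\"ahler manifold, we compute the limit of the rescaled capacities of the sets $\{\varphi<\psi-k\}$ and show that it vanishes to an integer order in the scaling parameter. We deduce a monotonicity theorem for non-pluripolar products of any number of currents, with an error term whose exponent and constant are optimal, and we prove its converse. This strengthens theorems of Dang, Do and Pham.
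\end{abstract}
\maketitle

\section{Introduction}

The non-pluripolar product, built on the work of Bedford and Taylor \cite{BT82,BT87} in \cite{GZ07,BEGZ10}, is defined for all closed positive $(1,1)$-currents on a compact K\"ahler manifold. Its total mass can only decrease when the currents become more singular. This was conjectured in \cite{BEGZ10} and proved by Witt Nystr\"om \cite{WN19} for the Monge--Amp\`ere mass. Mixed, relative and Hessian versions are due to Darvas--Di Nezza--Lu \cite{DDL18}, Vu \cite{Vu21} and Lu--Nguy\^en \cite{LN22}.

Dang, Do and Pham \cite[Theorem 1.2]{DDP25} showed that, for products of top degree $n$, singularities need only be compared in capacity. The product of the potentials $\varphi_j$ has at least the mass of the product of the $\psi_j$ if
\begin{equation}\label{ddp}
\lim_{k\to+\infty}k^n\capK_\omega(\{\varphi_j<\psi_j+ch-k\})=0,\qquad 1\le j\le n,
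\end{equation}
for some $c\ge0$ and some $\omega$-psh function $h$ of full mass. Do and Pham \cite{DP26} have since proved a local counterpart in Cegrell's classes, with a lower limit in place of the limit and with a converse; see also \cite{CKZ05} for the case of one function. These results concern top degree and vanishing limits. Relations between the loss of mass and Lelong numbers are studied in \cite{NSV25,Xia26}. In this paper we treat all degrees and arbitrary limits, and we find the best constants.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and put $V=\int_X\omega^n$. For a smooth closed real $(1,1)$-form $\theta$ and $u\in\PSH(X,\theta)$, write $\theta_u=\theta+\ddc u$ and
\[m_j(\theta_u)=\int_X\theta_u^j\wedge\omega^{n-j},\qquad 0\le j\le n.\]
All products are non-pluripolar, and no class is assumed to be big. We denote by $\E(X,\omega)$ the set of $\omega$-psh functions $h$ with $m_n(\omega_h)=V$, and by $P_\omega$ the $\omega$-psh envelope. For $\tau>0$ and a Borel set $E$, put
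\[\capK^\tau_\omega(E)=\sup\Big\{\int_E\omega_u^n:\ u\in\PSH(X,\omega),\ -\tau\le u\le0\Big\}.\]
Thus $\capK_\omega=\capK^1_\omega$ is Ko\l odziej's capacity \cite{Kol03}. Our first theorem identifies the invariant behind \eqref{ddp}.

\begin{theorem}\label{thm1}
Let $\varphi,\psi\in\PSH(X,\theta)$, $c\ge0$ and $h\in\E(X,\omega)$.
\begin{enumerate}
\item[(i)] For every $t>0$,
\[D(t):=\lim_{k\to+\infty}\capK_\omega^{tk}(\{\varphi<\psi+ch-k\})=V-\int_X\big(\omega+\ddc P_\omega(t(\varphi-\psi))\big)^n,\]
where the integral is $0$ if the envelope is identically $-\infty$. In particular, the limit exists and does not depend on $c$ or $h$.
\item[(ii)] Put $\Delta_j=m_j(\theta_{\max(\varphi,\psi)})-m_j(\theta_\varphi)$. If all the $\Delta_j$ vanish, then $D\equiv0$. Otherwise, let $q$ be the least index with $\Delta_q>0$. Then $D(t)\sim\binom nq\lambda t^q$ as $t\to0$, for some $\lambda\in(0,\Delta_q]$.
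\item[(iii)] For $1\le p\le n$, define $\delta_p(\varphi,\psi)\in[0,+\infty]$ by $\binom np\delta_p(\varphi,\psi)^p=\lim_{t\to0}t^{-p}D(t)$. Then
\begin{equation}\label{capbound}
\binom np\delta_p(\varphi,\psi)^p\le\liminf_{k\to+\infty}k^p\capK_\omega(\{\varphi<\psi+ch-k\}).
\end{equation}
\end{enumerate}
\end{theorem}

One may think of $q$ as the codimension in which $\varphi$ is more singular than $\psi$, and of $\lambda$ as the multiplicity of the excess. The numbers $\delta_p$ are the error terms in our main result.

\begin{theorem}\label{mainthm}
Let $1\le p\le n$. Let $\theta_1,\dots,\theta_p$ be smooth closed real $(1,1)$-forms with $\theta_j\le A\omega$, $A>0$, and let $\varphi_j,\psi_j\in\PSH(X,\theta_j)$. Then
\begin{equation}\label{mixed}
\int_X\bigwedge_{j=1}^p\theta_{j,\varphi_j}\wedge\omega^{n-p}\ \ge\ \int_X\bigwedge_{j=1}^p\theta_{j,\psi_j}\wedge\omega^{n-p}-A^{p-1}V^{1-\frac1p}\sum_{j=1}^p\delta_p(\varphi_j,\psi_j).
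\end{equation}
In particular, the error term vanishes if for each $j$ there are $c\ge 0$ and $h\in\E(X,\omega)$ such that
\begin{equation}\label{condp}
\liminf_{k\to+\infty}k^p\capK_\omega(\{\varphi_j<\psi_j+ch-k\})=0.
\end{equation}
Moreover, all $\varphi,\psi\in\PSH(X,\omega)$ satisfy
\begin{equation}\label{mink}
\big(V-m_p(\omega_\varphi)\big)^{1/p}\le\big(V-m_p(\omega_\psi)\big)^{1/p}+\delta_p(\varphi,\psi).
\end{equation}
\end{theorem}

The case $p=n$ with zero error contains \cite[Theorem 1.2]{DDP25}. For every pair $(n,p)$, equality holds in \eqref{capbound}, \eqref{mixed} and \eqref{mink} in examples with non-zero error (Example \ref{ex-sharp}). Hence neither the exponent $p$ nor any of the constants can be improved. Inequality \eqref{mink} is an analogue of the Minkowski inequality for multiplicities of Teissier and Rees--Sharp \cite{RS78}. The proof gives both inequalities with $\delta_p$ replaced by a quantity which is no larger and is always finite. For $p=n$ this quantity is $D(1)^{1/n}$.

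For comparable potentials, the vanishing of the error term is also necessary.

\begin{theorem}\label{thm3}
Let $\varphi,\psi\in\PSH(X,\theta)$ with $\varphi\le\psi+O(1)$.
\begin{enumerate}
\item[(i)] If $1\le p\le n$ and $m_p(\theta_\psi)>0$, then $m_p(\theta_\varphi)=m_p(\theta_\psi)$ if and only if $\delta_p(\varphi,\psi)=0$.
\item[(ii)] Let $\nu\in\{0,\dots,n\}$ be the largest index with $m_\nu(\theta_\psi)>0$. Then $m_\nu(\theta_\varphi)=m_\nu(\theta_\psi)$ if and only if $\varphi\ge\psi+ch$ for some $c>0$ and $h\in\E(X,\omega)$. In that case such an $h$ exists for every $c>0$.
\end{enumerate}
\end{theorem}

For $\nu=n$, part (ii) is the characterization of relative full mass classes in \cite[Theorem 1.1]{DDP25}. In degree $n$, it follows from Theorem \ref{thm1} that $\delta_n=0$ is equivalent to \eqref{condp}. This equivalence fails in lower degree: Example \ref{ex-travel} gives a pair of potentials on a fourfold with $\delta_3=0$ for which \eqref{condp} fails with $p=3$, whatever $c$ and $h$. So $\delta_p$ cannot be replaced in Theorem \ref{thm3} by the right-hand side of \eqref{capbound}.

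The proofs use the Hessian potential theory of Lu and Nguy\^en \cite{LN22}. We first prove Theorem \ref{thm1}(i) for every Hessian capacity, and deduce that the $p$-th root of the limit is subadditive. The main step, Proposition \ref{prop-key}, then shows that psh competitors asymptotically realize the Hessian capacity. This is what produces the constant $\binom np$.

\section{Preliminaries}

We use $\ddc=\frac i\pi\partial\bar\partial$. Differences of quasi-psh functions are defined outside pluripolar sets. No measure below charges such sets, and we neglect them.

\subsection{Non-pluripolar products}
Let $1\le p\le n$. A smooth function $v$ on an open set is \emph{$p$-subharmonic} if $(\ddc v)^j\wedge\omega^{n-j}\ge0$ for $j\le p$. General $p$-subharmonic functions are, locally, the integrable decreasing limits of smooth ones. Let $\SH_p(X,\theta)$ be the set of functions $u$ such that $u+\rho$ is $p$-subharmonic for every local potential $\rho$ of $\theta$. Then $\PSH(X,\theta)=\SH_n(X,\theta)$ and $\SH_{p+1}(X,\theta)\subset\SH_p(X,\theta)$.

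For $u_j\in\SH_p(X,\theta_j)$, the measure $\theta_{1,u_1}\wedge\dots\wedge\theta_{p,u_p}\wedge\omega^{n-p}$ is defined by truncating local potentials, exactly as in the psh case. It is positive, finite and multilinear. For $u\in\SH_p(X,\omega)$ we write
\[H_p(u)=\omega_u^p\wedge\omega^{n-p},\qquad L_p(u)=V-\int_XH_p(u).\]
We also set $H_0(u)=\omega^n$ and $L_p(-\infty)=V$. If $u$ is bounded, then $L_p(u)=0$.

The following facts are \cite[Lemma 2.7, Proposition 2.10, Theorems 2.6 and 3.3]{LN22}. They are stated there for $\theta=\omega$, but they are local in nature.

\begin{lemma}\label{lem-local}
Let $u,v,u_i\in\SH_p(X,\theta)$ and $\Omega=\omega^{n-p}$.
\begin{enumerate}
\item[(a)] (Locality.) If $u=v$ on a quasi-open set, for instance a set $\{a>b\}$ with $a,b\in\SH_p(X,\theta)$, then $\theta_u^p\wedge\Omega=\theta_v^p\wedge\Omega$ on that set.
\item[(b)] (Contact principle.) If $u\le v$, then $\theta_u^p\wedge\Omega\le\theta_v^p\wedge\Omega$ on $\{u=v\}$.
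\item[(c)] If the $u_i$ are uniformly bounded and decrease to $u$, then $\limsup\int_K\theta_{u_i}^p\wedge\Omega\le\int_K\theta_u^p\wedge\Omega$ for every quasi-closed set $K$.
\item[(d)] If $u_i$ decreases to $u$, and $\chi_i\ge0$ are uniformly bounded quasi-continuous functions tending to $\chi$ in capacity, then $\liminf\int\chi_i\,\theta_{u_i}^p\wedge\Omega\ge\int\chi\,\theta_u^p\wedge\Omega$.
\end{enumerate}
\end{lemma}

We rely on two global results.

\begin{theorem}\label{thm-known}
{\rm(a)} \cite[Theorem 1.1]{DDL18} If $u_j,v_j\in\PSH(X,\theta_j)$ and $u_j\le v_j+O(1)$ for $1\le j\le n$, then $\int_X\bigwedge_j\theta_{j,u_j}\le\int_X\bigwedge_j\theta_{j,v_j}$.

{\rm(b)} \cite[Theorems 1.1 and 1.3]{LN22} If $u_j,v_j\in\SH_p(X,\omega)$ and $u_j\le v_j+O(1)$ for $1\le j\le p$, then
\[\prod_{j=1}^p\Big(\int_XH_p(u_j)\Big)^{1/p}\le\int_X\bigwedge_{j=1}^p\omega_{u_j}\wedge\omega^{n-p}\le\int_X\bigwedge_{j=1}^p\omega_{v_j}\wedge\omega^{n-p}.\]
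\end{theorem}

The next lemma is contained in \cite[Lemma 2.5]{PSWZ26}. We include a proof in the spirit of \cite{Vu21}.

\begin{lemma}\label{lem-same}
If $\theta\le\omega$ and $u,v\in\SH_p(X,\theta)$ satisfy $|u-v|\le C$, then $\int_X\theta_u^p\wedge\omega^{n-p}=\int_X\theta_v^p\wedge\omega^{n-p}$.
\end{lemma}
\begin{proof}
Assume $u\le0$. Put $\chi=1+\max(u,-s)/s$, $u'=\max(u,-s-C)$ and $v'=\max(v,-s-C)$. By locality and integration by parts,
\[\int_X\chi\,(\theta_u^p-\theta_v^p)\wedge\omega^{n-p}=\sum_{i=0}^{p-1}\int_X(u'-v')\,\ddc\chi\wedge\theta_{u'}^i\wedge\theta_{v'}^{p-1-i}\wedge\omega^{n-p}.\]
Write $s\,\ddc\chi=\omega_{\max(u,-s)}-\omega$ and $\theta_{u'}=\omega_{u'}-(\omega-\theta)$, and likewise for $v'$. Expanding gives positive measures whose masses do not depend on $s$. So the right-hand side is $O(1/s)$, and we let $s\to+\infty$.
\end{proof}

Define $\capK_p^\tau(E)=\sup\{\int_EH_p(u):u\in\SH_p(X,\omega),\,-\tau\le u\le0\}$, so that $\capK_n^\tau=\capK_\omega^\tau$. Since $H_p(u)\le t^pH_p(u/t)$ for $t\ge1$, we have
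\begin{equation}\label{scal}
\capK_p^{\tau}\le\capK_p^{t\tau}\le t^p\capK_p^\tau,\qquad t\ge1.
\end{equation}

\begin{lemma}\label{lem-cap}
If $w\in\SH_p(X,\omega)$, $\tau>0$ and $0<\ep<1/2$, then
\[(1-2\ep)^p\,\capK_p^\tau(\{w\le-\tau\})\le V-\int_{\{w>-\ep\tau\}}H_p(w).\]
\end{lemma}
\begin{proof}
Let $u$ be a competitor and put $v=(1-2\ep)u-\ep\tau$, so that $-\tau<v\le-\ep\tau$. The measure $H_p(\max(v,w))$ has mass $V$. It equals $H_p(v)\ge(1-2\ep)^pH_p(u)$ on $\{w\le-\tau\}$, and it equals $H_p(w)$ on $\{w>-\ep\tau\}$.
\end{proof}

\subsection{Quasi-envelopes}
For quasi-psh functions $a,b$, let $P_{\theta,p}(a-b)$ be the largest $w\in\SH_p(X,\theta)$ with $w+b\le a$, or $-\infty$ if there is none. We write $P_p=P_{\omega,p}$, so that $P_n=P_\omega$.

\begin{theorem}\label{thm-orth}
If $w=P_{\theta,p}(a-b)\not\equiv-\infty$, then $\theta_w^p\wedge\omega^{n-p}$ is carried by $\{w=a-b\}$.
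\end{theorem}
\begin{proof}
For $\theta=\omega$ this is \cite[Proposition 3.10]{LN22}. The general case, needed only for Theorem \ref{thm3}, follows by the usual balayage argument.

Suppose first that $a$ is continuous. Each point of the open set $\{w<a-b\}$ has a small ball $B$ around it such that $w+\rho<\kappa<a-b+\rho$ on $\overline B$, where $\ddc\rho=\theta$ and $\kappa$ is a constant. Solve the homogeneous Hessian equation in $B$ (see \cite{GN18}) with continuous boundary values that are less than $\kappa$ and decrease to $w+\rho$. The solutions decrease to a function $W$ with $w+\rho\le W\le\kappa$. Gluing $W-\rho$ to $w$ gives a competitor, so $W=w+\rho$. By Lemma \ref{lem-local}(d), the measure vanishes on $B$.

In general, take smooth $a_i\searrow a$. Then $w_i=P_{\theta,p}(a_i-b)\searrow w$, and we apply Lemma \ref{lem-local}(d) with $\chi_i=\min(a_i-b-w_i,1)$.
\end{proof}

Let $\mathcal D$ be the convex cone of non-negative differences of quasi-psh functions. Every $f\in\mathcal D$ can be written $f=\psi-\varphi$ with $\varphi\le\psi$ in $\PSH(X,\theta)$, for some $\theta$. Given such a representation, we use the notation
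\[f_k=\min(f,k),\quad \varphi_k=\psi-f_k=\max(\varphi,\psi-k),\quad E_k=\{f\ge k\},\quad \Delta_j=m_j(\theta_\psi)-m_j(\theta_\varphi).\]
Since $\varphi_k-\psi$ is bounded and $\varphi_k=\varphi$ on $\{f<k\}$, Theorem \ref{thm-known}(a) and locality give
\begin{equation}\label{deep}
\lim_{k\to+\infty}\int_{E_k}\theta_{\varphi_k}^j\wedge\omega^{n-j}=\Delta_j,\qquad 0\le j\le n.
\end{equation}
For $t>0$, the envelope $w=P_p(-tf_k)$ satisfies $-tk\le w\le0$, and $w=-tk$ on $E_k$. We have $w+t\psi\le t\varphi_k$, with equality $H_p(w)$-almost everywhere by Theorem \ref{thm-orth}. The contact principle therefore gives
\begin{equation}\label{contact}
H_p(w)\le(\omega+t\theta_{\varphi_k})^p\wedge\omega^{n-p}.
\end{equation}
For psh envelopes we need a second estimate, whose error term omits the degree $p$.

\begin{lemma}\label{lem-eig}
Assume $\theta=\omega$ and let $u=P_n(-tf_k)$. There is a constant $C$, depending only on $n$, such that for $1\le p\le n$,
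\begin{equation}\label{eig}
H_n(u)\le\binom npH_p(u)+C\sum_{0\le j\le n,\ j\ne p}t^jH_j(\varphi_k).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $p<n$. Let $\alpha,\beta\ge0$ be $(1,1)$-forms at a point with $\alpha\le\omega+\beta$. Let $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$ be their eigenvalues with respect to $\omega$. Then $a_i\le1+b_i$. Writing $b_J=\prod_{i\in J}b_i$ and $\sigma_j$ for the elementary symmetric functions, we get
\[a_1\cdots a_n\le a_1\cdots a_p\prod_{i>p}(1+b_i)\le\sigma_p(a)+\sum_{J\not\subset\{1,\dots,p\}}b_J.\]
If $|J|=p$ in this sum, then $b_J\le b_1\cdots b_{p-1}b_{p+1}\le\sqrt{\sigma_{p-1}(b)\sigma_{p+1}(b)}\le\sigma_{p-1}(b)+\sigma_{p+1}(b)$. Hence
\begin{equation}\label{pointwise}
\alpha^n\le\binom np\alpha^p\wedge\omega^{n-p}+C\sum_{j\ne p}\beta^j\wedge\omega^{n-j}.
\end{equation}

Choose smooth $\omega$-psh functions $\varphi^i\searrow\varphi_k$ and $\psi^l\searrow\psi$ \cite{BK07}. Put $G=t(\varphi^i-\psi^l)$ and $u_{il}=P_n(G)$. By \cite{Ber19}, $u_{il}$ has bounded Laplacian. Its Monge--Amp\`ere measure is carried by $\{u_{il}=G\}$, and almost everywhere on that set $\omega_{u_{il}}=\omega_G\le\omega+t\omega_{\varphi^i}$. So \eqref{pointwise} gives \eqref{eig} with $(u_{il},\varphi^i)$ in place of $(u,\varphi_k)$.

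As $l\to\infty$, the continuous obstacles increase to $t(\varphi^i-\psi)$. By Dini's lemma, $u_{il}$ increases almost everywhere to the bounded function $u_i=P_n(t(\varphi^i-\psi))$. By the Bedford--Taylor convergence theorem, \eqref{eig} holds for $(u_i,\varphi^i)$.

Finally $u_i\searrow u$. Multiply the inequality by the bounded quasi-continuous function $\chi=\max(1+\varphi_k/N,0)$. By locality, $\chi H_j(\varphi^i)=\chi H_j(\max(\varphi^i,-N))$, which tends weakly to $\chi H_j(\varphi_k)$. Similarly $\chi H_j(u_i)\to\chi H_j(u)$. Thus \eqref{eig} holds on $\{\varphi_k>-N\}$ for every $N$, which suffices.
\end{proof}

\begin{definition}
For $f\in\mathcal D$ we set $F_p(f)=L_p(P_p(-f))\in[0,V]$.
\end{definition}

By Theorem \ref{thm-known}(b), $F_p$ is non-decreasing in $f$, and $F_p(f)\le F_{p+1}(f)$. Adding a constant to $f$ does not change $F_p(f)$. If $u\le0$ is $\omega$-psh, then $F_p(-u)=L_p(u)$.

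\section{Proof of main theorems}

We begin with the exact formula, for all Hessian capacities.

\begin{proposition}\label{prop-limit}
Let $f\in\mathcal D$ and $w_k=P_p(-f_k)$. Then
\[F_p(f)=\lim_{k\to+\infty}\capK_p^k(E_k)=\lim_{k\to+\infty}\capK_p^k(\{f>k\})=\lim_{k\to+\infty}\int_{E_k}H_p(w_k).\]
\end{proposition}
\begin{proof}
The functions $w_k$ decrease to $w=P_p(-f)$. If $w\not\equiv-\infty$, then $E_k\subset\{w\le-k\}$, and Lemma \ref{lem-cap} gives $\limsup\capK_p^k(E_k)\le L_p(w)$. This bound is trivial if $w\equiv-\infty$. Now $w_k$ is a competitor for $\capK_p^k$, and $E_{k+1}\subset\{f>k\}\subset E_k$. In view of \eqref{scal}, it remains to prove that $\liminf\int_{E_k}H_p(w_k)\ge L_p(w)$.

Put $\mu=(\omega+\theta_\varphi)^p\wedge\omega^{n-p}$. By \eqref{contact} and locality, $H_p(w_k)\le\mu$ on $\{f<k\}$. Fix $s>0$ and let $k>s$. Since $H_p(w_k)$ is carried by $\{w_k=-f_k\}$,
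\begin{equation}\label{split}
V\le\int_{E_k}H_p(w_k)+\mu(\{f>s\})+\int_{\{w_k\ge-s\}}H_p(w_k).
\end{equation}
For $k\ge l$, the last term is at most $\int_{\{w_l\ge-s\}}H_p(\max(w_k,-s-1))$. Let $k\to+\infty$, using Lemma \ref{lem-local}(c), and then let $l\to+\infty$. This shows that the upper limit of the last term of \eqref{split} is at most
\[\int_{\{w\ge-s\}}H_p(\max(w,-s-1))\le V-L_p(w),\]
also when $w\equiv-\infty$. Since $\mu(\{f>s\})\to0$ as $s\to+\infty$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor-norm}
Let $f,g\in\mathcal D$.
\begin{enumerate}
\item[(a)] $F_p(tf)\le t^pF_p(f)$ for $t\ge1$.
\item[(b)] $F_p(f+g)^{1/p}\le F_p(f)^{1/p}+F_p(g)^{1/p}$.
\item[(c)] If $|f-g|\le C-ch$ with $c\ge0$ and $h\in\E(X,\omega)$, then $F_p(tf)=F_p(tg)$ for all $t>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $F_p(tf)=\lim\capK_p^{tk}(E_k)$, part (a) follows from \eqref{scal}.

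For (b), take $a>F_p(f)^{1/p}$ and $b>F_p(g)^{1/p}$. We must show that $F_p(f+g)\le(a+b)^p$, and we may assume $(a+b)^p<V$. By (a), the envelopes $u=P_p(-\frac{a+b}af)$ and $v=P_p(-\frac{a+b}bg)$ both have Hessian mass at least $V-(a+b)^p>0$. By Theorem \ref{thm-known}(b), the same lower bound holds for every mixed mass of $u$ and $v$, hence for the mass of $(au+bv)/(a+b)$. This function lies below $-(f+g)$, which proves (b).

For (c), assume $h\le0$. Then $F_p(-h)\le F_n(-h)=0$, so $F_p(-sh)=0$ for all $s\ge0$ by (a). Now apply (b).
\end{proof}

By (a), the function $t^{-p}F_p(tf)$ is non-increasing in $t$. We set
\[\lambda_p(f)=\lim_{t\to0}t^{-p}F_p(tf)\in[F_p(f),+\infty].\]
Then $\lambda_p(sf)=s^p\lambda_p(f)$, and $\lambda_p(f)=0$ if and only if $F_p(f)=0$. We next compare $F_p$ with the loss of mass, in both directions.

\begin{proposition}\label{prop-loss}
Let $\theta_j\le\omega$ for $1\le j\le p$. Let $\varphi\le\psi$ belong to $\PSH(X,\theta_1)$, and let $u_j\in\PSH(X,\theta_j)$ for $2\le j\le p$. Write $R=\theta_{2,u_2}\wedge\dots\wedge\theta_{p,u_p}\wedge\omega^{n-p}$. Then
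\[\int_X\theta_{1,\psi}\wedge R-\int_X\theta_{1,\varphi}\wedge R\le V^{1-\frac1p}F_p(\psi-\varphi)^{1/p}.\]
\end{proposition}
\begin{proof}
Expand $\omega_{u_j}=\theta_{j,u_j}+(\omega-\theta_j)$. By Theorem \ref{thm-known}(a), the left-hand side does not decrease when each $\theta_j$ is replaced by $\omega$. So assume $\theta_j=\omega$ for all $j$, and put $f=\psi-\varphi$.

The claim is trivial if $F_p(f)=V$. Otherwise take any $t\ge1$ with $t^pF_p(f)<V$. By Corollary \ref{cor-norm}(a), $w=P_p(-tf)\not\equiv-\infty$. Theorem \ref{thm-known}(b), applied to $\frac{w+t\psi}{1+t}\le\frac{t\varphi}{1+t}$, gives
\[\int_X\omega_w\wedge R+t\int_X\omega_\psi\wedge R\le\int_X\omega\wedge R+t\int_X\omega_\varphi\wedge R.\]
So the difference to be estimated is at most $V/t$. Let $t$ increase to $(V/F_p(f))^{1/p}\in(1,+\infty]$.
\end{proof}

\begin{corollary}\label{cor-order}
Let $f=\psi-\varphi$ with $\varphi\le\psi$ in $\PSH(X,\theta)$. Then $F_p(f)=0$ if and only if $\Delta_1=\dots=\Delta_p=0$. If $q$ is the least index with $\Delta_q>0$, then $0<\lambda_q(f)\le\Delta_q$.
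\end{corollary}
\begin{proof}
Integrate \eqref{contact} over $E_k$. Proposition \ref{prop-limit} and \eqref{deep} give
\[F_p(tf)\le\sum_{j=1}^p\binom pjt^j\Delta_j.\]
Conversely, if $F_p(f)=0$, then $F_j(tf)=0$ for all $j\le p$ and $t>0$. After rescaling so that $\theta\le\omega$, Proposition \ref{prop-loss} applied to one factor at a time gives $\Delta_j=0$ for $j\le p$. Both assertions follow.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop-key}
Let $f\in\mathcal D$, and suppose that $p$ is the least index with $F_p(f)>0$. Then
\[\lim_{t\to0}t^{-p}F_n(tf)=\binom np\lambda_p(f)\le\liminf_{k\to+\infty}k^p\capK_\omega(\{f>k\}).\]
\end{proposition}
\begin{proof}
All three quantities are homogeneous of degree $p$ in $f$. So we may assume $f=\psi-\varphi$ with $\varphi\le\psi$ in $\PSH(X,\omega)$. By Corollary \ref{cor-order}, $\Delta_j=0$ for $j<p$ and $\lambda_p(f)<+\infty$.

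The lower limit $\gamma$ in the statement is unchanged if $\{f>k\}$ is replaced by $E_k$. Choose a sequence of values of $k$ along which $k^p\capK_\omega(E_k)\to\gamma$, and take all limits in $k$ along a fixed free ultrafilter on this sequence. Put $u_{t,k}=P_n(-tf_k)$ and, for $0\le j\le n$,
\[\nu_j(t)=\lim_k\int_{E_k}H_j(u_{t,k}),\qquad a_j(t)=\lim_k\frac1{tk}\int_X(-u_{t,k})H_j(u_{t,k}).\]
Since $u_{t,k}=-tk$ on $E_k$, we have $0\le\nu_j\le a_j\le V$. Proposition \ref{prop-limit} gives $\nu_n(t)=F_n(tf)$ and $\nu_p(t)\le F_p(tf)$.

\smallskip
\noindent{\bf Step 1: lower bounds.} For $0<s<t$ we have $\frac stu_{t,k}\le u_{s,k}$, with equality on $E_k$. Apply the contact principle and keep one term in the binomial expansion of $H_j(\frac stu_{t,k})$. This gives
\[\nu_j(s)\ge\binom jp\Big(\frac st\Big)^p\Big(1-\frac st\Big)^{j-p}\nu_p(t),\qquad p\le j\le n.\]
Taking $j=p$, we see that $t^{-p}\nu_p(t)$ increases, as $t\searrow0$, to a limit $\lambda\le\lambda_p(f)$. Letting $s\to0$ and then $t\to0$, we obtain
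\begin{equation}\label{lower}
\liminf_{s\to0}s^{-p}\nu_j(s)\ge\binom jp\lambda,\qquad p\le j\le n.
\end{equation}
For $tk\ge1$, the function $u_{t,k}/(tk)$ is a competitor for $\capK_\omega$. Hence
\[\capK_\omega(E_k)\ge\binom np(tk)^{-p}\Big(1-\frac1{tk}\Big)^{n-p}\int_{E_k}H_p(u_{t,k}).\]
It follows that $\gamma\ge\binom np\lambda$.

\smallskip
\noindent{\bf Step 2: asymptotics of $F_n$.} Integrate \eqref{eig} over $E_k$ and use \eqref{deep}. As $\Delta_j=0$ for $j<p$, we get $F_n(tf)\le\binom np\nu_p(t)+O(t^{p+1})$. Together with \eqref{lower} for $j=n$, this shows that
\begin{equation}\label{asy}
\lim_{t\to0}t^{-p}F_n(tf)=\binom np\lambda.
\end{equation}
It remains to prove that $\lambda_p(f)\le\lambda$.

\smallskip
\noindent{\bf Step 3: the measure $H_p(u_{t,k})$ is negligible off $E_k$.} We use the Monge--Amp\`ere energy $I(u)=\frac1{n+1}\sum_{j=0}^n\int_XuH_j(u)$, in the manner of \cite{BB10}. For $0\le s<s'$, the concavity of $I$ and Theorem \ref{thm-orth} give
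\begin{equation}\label{energy}
I(u_{s,k})-I(u_{s',k})\le\int_X(u_{s,k}-u_{s',k})H_n(u_{s',k})\le(s'-s)\int_Xf_kH_n(u_{s',k}),
\end{equation}
where $u_{0,k}=0$. Moreover $k^{-1}\int_Xf_kH_n(u_{s',k})\to F_n(s'f)$. Indeed, $E_k$ contributes $\nu_n(s')$ in the limit. By \eqref{contact}, its complement contributes at most $\int_X\min(f/k,1)(\omega+s'\omega_\varphi)^n$, which tends to $0$.

Sum \eqref{energy} over the subdivision of $[0,t]$ into $N$ equal parts, divide by $tk$ and pass to the limit in $k$:
\[\frac1{n+1}\sum_{j=0}^na_j(t)\le\frac1N\sum_{i=1}^NF_n\Big(\frac{it}Nf\Big).\]
Divide by $t^p$, let $t\to0$ using \eqref{asy}, and then let $N\to\infty$. We find
\[\limsup_{t\to0}t^{-p}\sum_{j=0}^na_j(t)\le\frac{n+1}{p+1}\binom np\lambda=\sum_{j=p}^n\binom jp\lambda.\]
The right-hand side is exactly the sum of the lower bounds \eqref{lower}. Since $a_j\ge\nu_j\ge0$ for all $j$, we conclude that $a_p(t)-\nu_p(t)=o(t^p)$.

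\smallskip
\noindent{\bf Step 4: conclusion.} Lemma \ref{lem-cap}, applied to the bounded function $u_{t,k}$ with $\tau=tk$, gives
\[(1-2\ep)^p\capK_p^{tk}(E_k)\le\int_{\{u_{t,k}\le-\ep tk\}}H_p(u_{t,k})\le\int_{E_k}H_p(u_{t,k})+\frac1{\ep tk}\int_{X\setminus E_k}(-u_{t,k})H_p(u_{t,k}).\]
In the limit, $(1-2\ep)^pF_p(tf)\le\nu_p(t)+\ep^{-1}(a_p(t)-\nu_p(t))$. Divide by $t^p$, let $t\to0$, and then let $\ep\to0$. This gives $\lambda_p(f)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $f=\max(\varphi,\psi)-\varphi$ and $g=\max(\varphi,\psi+ch)-\varphi$. Then $\{g>k\}=\{\varphi<\psi+ch-k\}$ for $k>0$. By Corollary \ref{cor-norm}(c), $F_p(tg)=F_p(tf)$ for all $p$ and $t$. Proposition \ref{prop-limit}, applied to $tg$, shows that $D(t)$ exists and equals $F_n(tf)$. The envelopes $P_\omega(-tf)$ and $P_\omega(t(\varphi-\psi))$ either are both $-\infty$ or have bounded difference. This proves (i).

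Part (ii) follows from Corollary \ref{cor-order} and Proposition \ref{prop-key}, with $\lambda=\lambda_q(f)$.

For (iii), the left-hand side of \eqref{capbound} is zero if $D\equiv0$ or $p<q$. For $p=q$, apply Proposition \ref{prop-key} to $g$. The case $p=q$ shows in turn that the right-hand side is infinite for $p>q$.
\end{proof}

The proof shows that $\delta_p(\varphi,\psi)^p$ equals $0$, $\lambda_q(f)$ or $+\infty$ according as $p<q$, $p=q$ or $p>q$, where $q=\infty$ if $D\equiv0$. Hence
\begin{equation}\label{Fdelta}
F_p(f)^{1/p}\le\delta_p(\varphi,\psi),\qquad\text{and}\qquad F_p(f)=0\iff\delta_p(\varphi,\psi)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The number $\delta_p$ is homogeneous of degree one in $(\varphi,\psi)$. Dividing all forms and potentials by $A$, we may assume $A=1$. By Theorem \ref{thm-known}(a), we may replace $\psi_j$ by $\max(\varphi_j,\psi_j)$, which does not change $\delta_p(\varphi_j,\psi_j)$. Now replace $\psi_j$ by $\varphi_j$, one index at a time. Proposition \ref{prop-loss} and \eqref{Fdelta} give \eqref{mixed}. The assertion about \eqref{condp} follows from \eqref{capbound}.

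For \eqref{mink}, assume $\varphi,\psi\le0$ and put $f=\max(\varphi,\psi)-\varphi$. Since $-\varphi\le-\psi+f$, Corollary \ref{cor-norm}(b) gives $L_p(\varphi)^{1/p}\le L_p(\psi)^{1/p}+F_p(f)^{1/p}$. We conclude by \eqref{Fdelta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $\theta\le\omega$ and $\varphi\le\psi\le0$. Put $f=\psi-\varphi$.

(i) If $\delta_p=0$, then $\Delta_p=0$ by Theorem \ref{thm1}(ii). For the converse we adapt a subextension argument of \cite{DDL21}. Assume $\Delta_p=0$, fix $b>1$, and let $w_k=P_{\theta,p}(\psi-bf_k)$. Then $\psi-bk\le w_k\le\psi$, so $\theta_{w_k}^p\wedge\omega^{n-p}$ has mass $m_p(\theta_\psi)$ by Lemma \ref{lem-same}.

We have $b^{-1}w_k+(1-b^{-1})\psi\le\varphi_k$. By Theorem \ref{thm-orth} and the contact principle, $\theta_{w_k}^p\wedge\omega^{n-p}$ is carried by $\{w_k=\psi-bf_k\}$ and is at most $b^p\theta_{\varphi_k}^p\wedge\omega^{n-p}$. Splitting along $E_k$ gives
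\[0<b^{-p}m_p(\theta_\psi)\le\int_{E_k}\theta_{\varphi_k}^p\wedge\omega^{n-p}+\int_{\{\psi-bf\le\sup_Xw_k\}}\theta_\varphi^p\wedge\omega^{n-p}.\]
The first integral tends to $0$ by \eqref{deep}. So $\sup_Xw_k$ is bounded below, and $w_k$ decreases to some $w\in\SH_p(X,\omega)$ with $w\le-bf$. Thus $F_p(f)\le L_p(w/b)\le V\big(1-(1-1/b)^p\big)$. Let $b\to+\infty$ and use \eqref{Fdelta}.

(ii) Assume $\Delta_\nu=0$. By (i) and Theorem \ref{thm1}(ii), $\Delta_j=0$ for $j\le\nu$. For $j>\nu$ we have $0\le m_j(\theta_\varphi)\le m_j(\theta_\psi)=0$. So $D\equiv0$. For each $c>0$, the function $h=P_\omega(-f/c)$ therefore lies in $\E(X,\omega)$, and $\varphi\ge\psi+ch$. Conversely, if such $c$ and $h$ exist, the sets in Theorem \ref{thm1}(i) are empty. Then $D\equiv0$, and all the $\Delta_j$ vanish.
\end{proof}

\begin{example}[Optimality]\label{ex-sharp}
Let $X=\mathbb P^n$ with the Fubini--Study form, so that $V=1$. Put $g=\log(|z'|/|z|)$, where $z=(z_0,\dots,z_n)$ and $z'=(z_1,\dots,z_p)$. Then $m_j(\omega_g)=1$ for $j<p$, and $m_j(\omega_g)=0$ for $j\ge p$. Hence $L_p(ag)=a^p$ for $0\le a\le1$, and $L_n(ag)\sim\binom npa^p$ as $a\to0$.

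For $0\le a<b\le1$ we get $\delta_p(bg,ag)=b-a$, so equality holds in \eqref{mink}. Equality holds in \eqref{mixed} for $\theta_j=\omega$, $(\varphi_1,\psi_1)=(bg,0)$ and $\varphi_j=\psi_j=g$ for $j\ge2$: both sides equal $1-b$.

Finally, Lemma \ref{lem-cap} with $w=g/k$ and $\tau=1$ gives
\[(1-2\ep)^n\capK_\omega(\{g\le-k\})\le L_n(g/k)+\int_{\{g\le-\ep k\}}(\omega+\omega_g)^n.\]
The last term is $O(e^{-2\ep k})$, because the integrand is smooth on the blow-up of $\{z'=0\}$. Thus $k^p\capK_\omega(\{bg<ag-k\})\to\binom np(b-a)^p$, which is equality in \eqref{capbound} with $c=0$.
\end{example}

\begin{example}[Condition \eqref{condp} is not necessary]\label{ex-travel}
Let $\eta$ be the Fubini--Study form of $\mathbb P^2$, and let $X=\mathbb P^2\times\mathbb P^2$ with the product form $\omega$. We construct $\Phi\in\PSH(X,\omega)$ such that $\delta_3(\Phi,0)=0$, while
\begin{equation}\label{slow}
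\capK_\omega(\{\Phi<ch-k\})\ge k^{-2-o(1)}\qquad\text{for all }c\ge0,\ h\in\E(X,\omega).
\end{equation}
The idea is to move a point mass back and forth along a line, at deeper and deeper levels.

\smallskip\noindent\emph{Construction.} Let $\zeta=(x,y,z)$ be homogeneous coordinates. Put $d_j=2^{j+1}-1$, $s_j=e^{j^2}$ and $\ep_j=e^{-s_j}$. Let $\ell_j=x$ for odd $j$ and $\ell_j=z$ for even $j$. Define polynomials of degree $d_j$ and $\eta$-psh functions by
\[Z_0=z,\qquad Z_j=yZ_{j-1}^2+\ep_j\ell_j^{d_j},\qquad g_j=\max\big(\log|y|,\ d_j^{-1}\log|Z_j|\big)-\log|\zeta|.\]
Then $g_j\le\max(g_{j-1},-s_j/d_j)+d_j^{-1}\log2$. Hence $g_j\le1$, and the functions
\[\max(g_j,-s_{j+1}/d_{j+1})+\sum_{i>j}d_i^{-1}\log2\]
decrease to an $\eta$-psh function $g$. It satisfies $\log(|y|/|\zeta|)\le g\le\max(g_j,-s_j)+1$ for $j\ge1$. Set $\Phi(P,P')=\max(g(P),g(P'))$.

\smallskip\noindent\emph{Vanishing of $\delta_3$.} At $\zeta=(1,y,1)$ with $0<y<1$, we have $Z_j\ge\ep_j$ and $yZ_{i+1}\ge(yZ_i)^2$. So $Z_i\ge(y\ep_j)^{2^{i-j}}$ for $i\ge j\ge1$, and $g\ge2^{-j}\log(y\ep_j)-1$ at these points, for every $j\ge1$. Thus $g$ has zero Lelong number at $[1:0:1]$. Consequently $\eta_g$ does not charge the line $\{y=0\}$, which contains $\{g=-\infty\}$.

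Put $u=\max(g,-k)$. Then $\max(\Phi,-k)\le u(P)+u(P')+k$, with equality on $\{\Phi\le-k\}$. By the contact principle,
\[\int_{\{\Phi\le-k\}}H_3(\max(\Phi,-k))\le6\int_{\{g\le-k\}}\eta_u\wedge\eta\longrightarrow0.\]
So $L_3(\Phi)=0$, and $\delta_3(\Phi,0)=0$.

\smallskip\noindent\emph{Proof of \eqref{slow}.} Let $j$ be large and odd; for even $j$, exchange $x$ and $z$. Put $K_j=\{g_j\le-s_j\}$ and $r_j=(2\ep_j)^{d_j}$. We have
\[Z_j=y\big(\ep_{j-1}z^{d_{j-1}}+yZ_{j-2}^2\big)^2+\ep_jx^{d_j},\qquad |Z_{j-2}|\le(e|\zeta|)^{d_{j-2}}.\]
At a point of $K_j$ normalized by $\max(|x|,|z|)=1$, we have $|y|\le2\ep_j$ and $|Z_j|\le r_j$. The formula above then forces $|x|<1$. So we work in the chart $z=1$, and set
\[B_j=\{|x|<2,\ |y|<\ep_j^{1/2},\ |Z_j|<2r_j\}.\]
For $|x|<2$ and $|y|=\ep_j^{1/2}$ we have $|Z_j-\ep_{j-1}^2y|+2r_j\le C^{d_j}\ep_j<|\ep_{j-1}^2y|$. By Rouch\'e's theorem, $(x,w)=(x,Z_j/r_j)$ maps $B_j$ biholomorphically onto the bidisc of radius $2$. The set $K_j\subset B_j$ is mapped into the closed unit bidisc. Also $g\le1-s_j/2$ on $B_j$.

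Where $g_j$ is finite, $\eta_{g_j}$ is a pull-back from $\mathbb P^1$. So the Monge--Amp\`ere measure of $\max(g_j,-s_j)$ is carried by $K_j$, and therefore $\capK_\omega^{3s_j}(K_j\times K_j)=V$. We may assume $h\le0$. By Theorem \ref{thm1}(i), $\capK_\omega^{3s_j}(\{h<-\ep s_j\})\to0$ for every $\ep>0$. Hence $h\ge-o(s_j)$ at some point of $K_j\times K_j$.

Apply the sub-mean value inequality on the unit polydisc centred at this point, in the coordinates $(x,w,x',w')$. It shows that $ch>-s_j/8$ on a set $G_j\subset B_j\times B_j$ of Lebesgue measure at least $1$ in these coordinates. On $G_j$ we have $\Phi<ch-s_j/4$.

To bound the capacity of $G_j$, consider the $\eta$-psh function
\[v=\max\Big(\tfrac1{2d_j}\log\big(|Z_j|^2+r_j^2|z|^{2d_j}\big)-\log|\zeta|,\ -2s_j\Big).\]
On $B_j$ we have $\eta_v=\frac1{2d_j}\ddc\log(1+|w|^2)$ and $\eta\ge C^{-1}\ddc|x|^2$. The function $(v(P)+v(P'))/(5s_j)$ is $\omega$-psh with oscillation at most $1$. On $B_j\times B_j$, its Monge--Amp\`ere measure is at least $C^{-1}(d_js_j)^{-2}$ times Lebesgue measure. Therefore
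\[\capK_\omega(\{\Phi<ch-s_j/4\})\ge C^{-1}(d_js_j)^{-2}.\]
Since $d_js_j=k^{1+o(1)}$ for $s_{j-1}/4\le k\le s_j/4$, this proves \eqref{slow}.
\end{example}

\end{document}
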